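\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Speh}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[An elementary proof of a conjecture of D. Prasad]{Twisted Jacquet modules: an elementary proof of a conjecture of D. Prasad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be the quaternion division algebra over a non-archimedean local field, and let $\tau$ be an irreducible smooth representation of $D^\times$ which is not a character. D. Prasad conjectured, and Nadimpalli and Sheth proved, that the twisted Jacquet module of the Speh representation $\Speh(\tau)$ of $\GL_2(D)$ is the central character of $\tau$ composed with the reduced norm. This note gives a direct proof, valid in every characteristic. It uses one change of variables in the standard intertwining integral, followed by Schur's lemma.
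\end{abstract}

\maketitle

\section{Introduction}

Whittaker models of representations of $\GL_2(D)$, for $D$ a division algebra over a non-archimedean local field $F$, are in general not unique. For instance, Prasad and Raghuram showed that the twisted Jacquet module of a principal series $\tau_1\times\tau_2$ is the whole tensor product $\tau_1\otimes\tau_2$ (see \cite[Theorem 2.1]{PR00}). When the principal series is reducible, one has to decide how this tensor product is shared between the two constituents. The purpose of this note is to show that, for the quaternion division algebra, a short calculation decides the question.

Let then $D$ be the quaternion division algebra over $F$, with reduced norm $\Nr$ and reduced trace $\Tr$, and put $\nu=|\Nr|_F$. Let $(\tau,W)$ be an irreducible smooth complex representation of $D^\times$ with $\dim W>1$ and with central character $\omega_\tau$. The normalized principal series $\tau\nu^{-1/2}\times\tau\nu^{1/2}$ has a unique irreducible subrepresentation, the Speh representation $\Speh(\tau)$. A non-trivial additive character $\psi_F$ of $F$ defines a character $\psi=\psi_F\circ\Tr$ of the upper unipotent subgroup $N\simeq D$ of $\GL_2(D)$. The diagonally embedded group $D^\times$ acts on the space $\Speh(\tau)_{N,\psi}$ of $(N,\psi)$-coinvariants.

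We give a new proof of the following statement, conjectured by D. Prasad in \cite{Pra01} (see Theorem \ref{thm}).

\begin{theorem}\label{introthm}
For every $F$, $\psi_F$ and $\tau$ as above, the space $\Speh(\tau)_{N,\psi}$ has dimension one, and $D^\times$ acts on it by $\omega_\tau\circ\Nr$.
\end{theorem}

The theorem was first established by Nadimpalli and Sheth \cite[Theorem 3.1]{NS23}, by an argument which they attribute to Prasad. It has two steps. To find the dimension, they pass to $\GL_4(F)$ by the Jacquet--Langlands correspondence, compare germ expansions of characters \cite{Pra00,HV23}, and apply results of Zelevinsky \cite{Zel80} and of M\oe glin and Waldspurger \cite{MW87}. (See \cite{Cai23} for related uniqueness results in higher rank.) To find the character, they invoke a theorem of Gan and Takeda on Shalika periods \cite[Theorem 8.6]{GT10}, which rests on the theta correspondence with $\mathrm{GSp}_4$.

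The proof below uses none of these results, and it finds the dimension and the character together. We identify $\tau\otimes\tau$ with $\End(W)$ so that the scalar operators carry the character $\omega_\tau\circ\Nr$. The Speh representation is the image of the standard intertwining operator. Up to a sign and the interchange of the two tensor factors, this operator induces on twisted Jacquet modules the map
\[
X\longmapsto\int_L\psi(x)\,\tau(x)^{-1}X\,\tau(\bar x)\,\frac{dx}{\nu(x)},\qquad X\in\End(W),
\]
where $L$ is a large ball in $D$ and $\bar x$ is the conjugate of $x$. For $X=\tau(g)$, we substitute $x=tg(1+u)$ with $t\in F$ and $\Nr(u)=1$. The integral becomes a superposition of integrals over fibres of the reduced norm. These are invariant under conjugation, so they are scalars (see Proposition \ref{scalar}).

The framework is classical. Following an intertwining operator on Whittaker functionals is the idea behind Shahidi's local coefficients \cite{Sha81}. Kazhdan and Patterson \cite{KP84} used its matrix form to study the Whittaker models of exceptional representations of covering groups. Fourier analysis on the open Bruhat cell is Godement's approach to $\GL_2(F)$ \cite{God70}; for $\GL_2(D)$, see \cite{PR00} and \cite{Nak04}. The substitution is Cayley's parametrization of the norm-one quaternions, that is, Hilbert's Theorem 90. The step that we have not seen elsewhere is Proposition \ref{scalar}.

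Nadimpalli and Sheth also prove a theorem on depth-zero principal series over an arbitrary division algebra \cite[Theorem 1.2]{NS23}. It is not needed for Theorem \ref{introthm}, but our preliminaries shorten its proof, and we record this in Section \ref{tame}.

\section{Preliminaries}

The material of this section is standard. We include the arguments in order to fix the normalizations.

\subsection{}
Let $|\cdot|_F$ be the normalized absolute value of $F$, and let $q$ be the order of its residue field. The canonical involution $x\mapsto\bar x$ of $D$ satisfies $\Tr(x)=x+\bar x$ and $\Nr(x)=x\bar x$. The linear form $\Tr$ is non-zero in every characteristic, so the pairing $(x,y)\mapsto\psi(xy)$ identifies $D$ with its Pontryagin dual. By a \emph{ball} we mean a fractional ideal $\mathfrak p_D^r=\{x:\nu(x)\le q^{-r}\}$, $r\in\mathbb Z$, of the maximal order $\mathfrak o_D$.

Fix an additive Haar measure $dx$ on $D$. For $a,b\in D^\times$ we have
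\[
d(axb)=\nu(ab)^2\,dx,\qquad d(x^{-1})=\nu(x)^{-4}\,dx .
\]
The volume of $\mathfrak p_D^r$ is proportional to $q^{-2r}$. Hence $\nu^{-1}$ is integrable on each ball, and $\nu^{-3}$ is integrable outside each ball. The group $D^1=\ker(\Nr)$ is compact, so its Haar measure $du$ is preserved by conjugation by $D^\times$.

\subsection{}\label{speh}
Write $G=\GL_2(D)$, and let $B=TN$ be its upper triangular subgroup, with $T=D^\times\times D^\times$. Put
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For a smooth representation $V$ of $G$, we have $V_{N,\psi}=V/V(N,\psi)$, where $V(N,\psi)$ is the span of the vectors $n(x)v-\psi(x)v$. The functor $V\mapsto V_{N,\psi}$ is exact \cite[Proposition 2.35]{BZ76}.

From Tadi\'c \cite{Tad90} we take only the fact which defines the Speh representation: for $\dim\tau>1$, the representation $\tau\nu^{-1/2}\times\tau\nu^{1/2}$ has length two and has a unique irreducible subrepresentation. This is $\Speh(\tau)$, and the quotient is the generalized Steinberg representation $\St(\tau)$. (For such $\tau$, the character denoted by $\nu_\tau$ in \cite[\S 2.4]{NS23} is $\nu$.)

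\subsection{}
Since $D^\times/F^\times$ is compact, $W$ is finite-dimensional. By Burnside's theorem, the operators $\tau(g)$, $g\in D^\times$, span $E=\End(W)$. Let $T$ act on $E$ by
\[
\sigma(a,b)X=\tau(a)\,X\,\tau(\bar b).
\]
Then $\sigma\simeq\tau\boxtimes\tau$. Indeed, $E=W\otimes W^\vee$, where $b$ acts on the second factor by the transpose of $\tau(\bar b)$. The elements $b$ and $\bar b$ are conjugate by the Skolem--Noether theorem. So this irreducible representation on $W^\vee$ has the same character as $\tau$, and is isomorphic to it. Interchanging the two factors of $\tau\boxtimes\tau$ therefore gives a linear bijection $X\mapsto X^*$ of $E$ such that
\begin{equation}\label{flip}
(\sigma(a,b)X)^*=\sigma(b,a)X^*.
\end{equation}
We also note that
\begin{equation}\label{identity}
\sigma(a,a)\,\Id=\tau(a\bar a)=\omega_\tau(\Nr(a))\,\Id .
\end{equation}
The function $x\mapsto\sigma(x^{-1},x)$ is locally constant on $D^\times/F^\times$, so it is bounded.

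\subsection{}
Let $V^{\pm}$ be the space of smooth functions $f:G\to E$ such that
\[
f\left(\begin{pmatrix}a&x\\0&b\end{pmatrix}g\right)=\nu(ab^{-1})^{1\pm\frac12}\,\sigma(a,b)f(g),
\]
with $G$ acting by right translation. The modulus character of $B$ is $\nu(ab^{-1})^2$, so
\[
V^+\simeq\tau\nu^{1/2}\times\tau\nu^{-1/2},\qquad V^-\simeq\tau\nu^{-1/2}\times\tau\nu^{1/2}.
\]
The identities $wn(x)\diag(a,b)=\diag(b,a)\,wn(a^{-1}xb)$ and, for $x\ne0$,
\[
wn(x)=\begin{pmatrix}-x^{-1}&1\\0&x\end{pmatrix}wn(x^{-1})w
\]
show that, for $f\in V^\pm$ and $g\in G$,
\begin{align}
f(wn(x)\diag(a,b)g)&=\nu(a^{-1}b)^{1\pm\frac12}\,\sigma(b,a)\,f(wn(a^{-1}xb)g),\label{torus}\\
f(wn(x)g)&=\omega_\tau(-1)\,\nu(x)^{-2\mp1}\,\sigma(x^{-1},x)\,f(wn(x^{-1})wg).\label{bruhat}
\end{align}
For large $x$ we have $f(wn(x^{-1})wg)=f(g)$. Hence
\begin{equation}\label{decay}
f(wn(x)g)=O\big(\nu(x)^{-2\mp1}\big)\qquad\text{as }\nu(x)\to\infty.
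\end{equation}

Put $\varphi_f(y)=f(wn(y))$. The map $y\mapsto Bwn(y)$ identifies $B\backslash G$ with the one-point compactification of $D$. So $\varphi_f$ determines $f$, and $f\mapsto\varphi_f$ identifies
\[
V_0^\pm=\{f\in V^\pm: f(1)=0\}
\]
with $C_c^\infty(D,E)$. The group $N$ acts on the functions $\varphi_f$ by translation. Part (1) of the next lemma is \cite[Theorem 2.1]{PR00} in explicit form.

\begin{lemma}\label{jacquet}
For $f\in V^\pm$, the integral
\[
\Lambda(f)=\int_L\psi(-y)\,\varphi_f(y)\,dy
\]
takes the same value for all sufficiently large balls $L$. Moreover:
\begin{enumerate}
\item $\Lambda$ induces an isomorphism $(V^\pm)_{N,\psi}\simeq E$, under which $a\in D^\times$ acts by $\sigma(a,a)$;
\item $\Lambda$ is non-zero on every non-zero subrepresentation of $V^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x_0\in D$ with $\psi(x_0)\neq1$, and put $f_0=(\psi(x_0)-1)^{-1}(n(x_0)f-f)$. Then
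\begin{equation}\label{reduce}
f_0\in V_0^\pm\qquad\text{and}\qquad f-f_0\in V^\pm(N,\psi).
\end{equation}
The integrals attached to $f$ and $f_0$ agree once $x_0\in L$, and $\varphi_{f_0}$ has compact support. This proves the first assertion.

(1) The map $\Lambda$ is surjective, already on $V_0^\pm$, and it vanishes on $V^\pm(N,\psi)$. Suppose that $\Lambda(f)=0$. Then $\psi^{-1}\varphi_{f_0}\in C_c^\infty(D,E)$ has integral zero, so it is a finite sum of differences $h(\cdot+x)-h$ with $h\in C_c^\infty(D,E)$. Multiplying by $\psi$, we see that $f_0$, and hence $f$, lies in $V^\pm(N,\psi)$. The action of $D^\times$ is given by \eqref{torus} with $a=b$.

(2) Let $f\ne0$ belong to the subrepresentation. By \eqref{decay}, the non-zero function $\varphi_f$ tends to $0$ at infinity, so it is not constant. Replacing $f$ by a suitable $n(x)f-f$, we may assume that $0\neq f\in V_0^-$. The Fourier transform $\widehat\varphi_f(a)=\int_D\psi(-ay)\varphi_f(y)\,dy$ is non-zero and locally constant, so it is non-zero at some $a\in D^\times$. By \eqref{torus},
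\[
\Lambda(\diag(a,1)f)=\nu(a)^{3/2}\,\sigma(1,a)\,\widehat\varphi_f(a)\neq0.\qedhere
\]
\end{proof}

\section{Proof of the conjecture}

By Lemma \ref{jacquet}(1) and exactness, $\Speh(\tau)_{N,\psi}$ is isomorphic to the subrepresentation $\Lambda(\Speh(\tau))$ of $E$. In view of \eqref{identity}, Theorem \ref{introthm} follows from the next statement.

\begin{theorem}\label{thm}
The image of $\Speh(\tau)\subset V^-$ under $\Lambda$ is the line $\mathbb C\cdot\Id$.
\end{theorem}

The proof relies on the following change of variables.

\begin{lemma}\label{cayley}
The Haar measures $dt$ on $F$ and $du$ on $D^1$ can be normalized so that
\[
\int_D h(z)\,\frac{dz}{\nu(z)}=\int_F\int_{D^1}h\big(t(1+u)\big)\,du\,|t|_F\,dt
\]
whenever the left-hand side converges absolutely.
\end{lemma}

\begin{proof}
For $u\in D^1$ we have $\Tr(1+u)=2+\Tr(u)=\Nr(1+u)$. It follows that $(t,u)\mapsto z=t(1+u)$ is a bijection
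\[
F^\times\times(D^1\smallsetminus\{-1\})\longrightarrow\{z\in D:\Tr(z)\neq0\},
\]
with inverse given by $t=\Nr(z)/\Tr(z)$ and $u=t^{-1}z-1$. The complements of these two sets in $F\times D^1$ and in $D$ have measure zero.

We compute the Jacobian. The derivative of $\Nr$ at $1$ is $\Tr\ne0$. So $D^1$ is an $F$-analytic group whose tangent space at $u$ is $uD_0$, where $D_0=\ker(\Tr)$ has dimension $3$, and $du$ is obtained by left translation from a volume element on $D_0$. The differential of our map at $(t,u)$ is
\[
(s,uY)\longmapsto s(1+u)+tuY=u\big(s(1+\bar u)+tY\big),\qquad s\in F,\ Y\in D_0 .
\]
Left multiplication by $u$ on $D$ has determinant $\Nr(u)^2=1$. Write $D=Fe\oplus D_0$ with $\Tr(e)=1$. In these coordinates the map $(s,Y)\mapsto s(1+\bar u)+tY$ is triangular, with determinant
\[
\Tr(1+\bar u)\,t^3=t^3\Nr(1+u)=t\Nr(z).
\]
The change of variables formula over $F$ (see \cite[\S 2.2]{Wei82}) now gives $dz=|t|_F\,\nu(z)\,dt\,du$.
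\end{proof}

\begin{proposition}\label{scalar}
For every sufficiently large ball $L$ and every $X\in E$, the operator
\[
A_L(X)=\int_L\psi(x)\,\tau(x)^{-1}X\,\tau(\bar x)\,\frac{dx}{\nu(x)}
\]
is a scalar.
\end{proposition}

\begin{proof}
For $t\in F$ and $g\in D^\times$, put
\[
S(t,g)=\int_{D^1}\psi(tgu)\,\tau(\overline{gu})\,du .
\]
As a function of $g$, this depends only on the coset $gD^1$, that is, on $\Nr(g)$. Conjugation by $a\in D^\times$ preserves $\psi$ and $du$, and commutes with the involution. Hence
\[
\tau(a)\,S(t,g)\,\tau(a)^{-1}=S(t,aga^{-1})=S(t,g),
\]
and $S(t,g)$ is a scalar by Schur's lemma. We shall express $A_L(X)$ in terms of these scalars.

Let $\Phi=\psi\cdot\mathbf 1_L$, and let $L^\perp=\{\xi\in D:\psi(\xi L)=1\}$ be the dual ball. Take $L$ so large that $U=1+L^\perp$ is contained in $\ker\tau$. Note that $\overline U=U$. Let $dk$ be the additive measure on $U$ of total mass $1$. Orthogonality of characters of $L^\perp$ gives
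\begin{equation}\label{average}
\Phi(x)=\int_U\psi(kx)\,dk\qquad(x\in D).
\end{equation}

The integral $A_L(X)$ converges absolutely, because $\sigma(x^{-1},x)$ is bounded and $\nu^{-1}$ is integrable on $L$. By linearity, we may assume that $X=\tau(g)$ with $g\in D^\times$. Substitute $x=gz$, and then $z=t(1+u)$. Since $1+\bar u=(1+u)\bar u$, we have
\[
x^{-1}g\,\bar x=(1+u)^{-1}(1+\bar u)\,\bar g=\overline{gu}.
\]
So Lemma \ref{cayley} gives
\[
A_L(\tau(g))=\nu(g)\int_F\left(\int_{D^1}\Phi(tg+tgu)\,\tau(\overline{gu})\,du\right)|t|_F\,dt .
\]
Insert \eqref{average} in the inner integral, and use $\tau(\overline{gu})=\tau(\overline{kgu})$ for $k\in U$. As $U$ and $D^1$ are compact, the inner integral equals
\[
\int_U\psi(tkg)\,S(t,kg)\,dk .
\]
This is a scalar for every $t$, and hence so is $A_L(\tau(g))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
For $f\in V^+$, consider the standard intertwining integral
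\[
Mf(g)=\int_D f(wn(x)g)^*\,dx .
\]
It converges absolutely by \eqref{decay}. The function $Mf$ is left $N$-invariant, and \eqref{torus} and \eqref{flip} give
\[
Mf(\diag(a,b)g)=\nu(ab^{-1})^{2-\frac32}\,\sigma(a,b)\,Mf(g).
\]
Thus $M$ is a $G$-map $V^+\to V^-$. It is non-zero, because $Mf(1)=(\int_D\varphi_f)^*$. By \S\ref{speh}, its image contains $\Speh(\tau)$. Since $\Lambda(\Speh(\tau))\ne0$ by Lemma \ref{jacquet}(2), it is enough to show that $\Lambda(Mf)$ is a scalar for every $f\in V^+$.

The map $\Lambda\circ M$ vanishes on $V^+(N,\psi)$, so by \eqref{reduce} we may assume that $\varphi_f$ has compact support. Apply \eqref{bruhat} with $g=wn(y)$, use \eqref{flip}, and then replace $x$ by $x^{-1}$:
\begin{align*}
\varphi_{Mf}(y)&=\omega_\tau(-1)\int_D\sigma(x,x^{-1})\,\varphi_f(x^{-1}+y)^*\,\frac{dx}{\nu(x)^3}\\
&=\omega_\tau(-1)\int_D\sigma(x^{-1},x)\,\varphi_f(x+y)^*\,\frac{dx}{\nu(x)} .
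\end{align*}
Choose a ball $L$ which contains the support of $\varphi_f$, computes $\Lambda(Mf)$, and is large enough for Proposition \ref{scalar}. For $y\in L$, only $x\in L$ contributes to the last integral. By Fubini's theorem and the substitution $y\mapsto y-x$,
\[
\Lambda(Mf)=\omega_\tau(-1)\int_L\int_L\psi(-y)\,\sigma(x^{-1},x)\,\varphi_f(x+y)^*\,dy\,\frac{dx}{\nu(x)}
=\omega_\tau(-1)\,A_L\big(\Lambda(f)^*\big).
\]
This is a scalar by Proposition \ref{scalar}.
\end{proof}

\begin{remark}
By exactness, $\St(\tau)_{N,\psi}\simeq E/\mathbb C\cdot\Id$. This is the twist by $\omega_\tau\circ\Nr$ of the conjugation action of $D^\times$ on the endomorphisms of $W$ of trace zero.
\end{remark}

\begin{remark}
The calculation shows what is special about the point of reducibility. For $\tau\nu^{s/2}\times\tau\nu^{-s/2}$ with $s>0$, the measure $\nu(x)^{-1}dx$ is replaced by $\nu(x)^{s-2}dx$. The integral over $D^1$ then acquires the factor $\nu(1+u)^{s-1}$, which is in general not a class function of $gu$. This factor disappears at $s=1$. The argument also depends on the canonical involution, and so on $D$ being quaternionic. For division algebras of higher index, $\Speh(\tau)_{N,\psi}$ need not be one-dimensional \cite[Corollary 4.5]{NS23}.
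\end{remark}

\section{A complement in the tame case}\label{tame}

In this section $D$ is a central division algebra over $F$ of any index, and $\psi$ is trivial on $\mathfrak p_D$ but not on $\mathfrak o_D$. Let $I(1)$ be the group of matrices in $\GL_2(\mathfrak o_D)$ which are upper unipotent modulo $\mathfrak p_D$. Let $\psi_0$ be its character $(g_{ij})\mapsto\psi(g_{12})$, and write $V^{I(1),\psi_0}$ for the $\psi_0$-eigenspace of $I(1)$ in a representation $V$.

\begin{theorem}[{\cite[Theorems 1.2 and 4.1]{NS23}}]
Let $V=\tau_1\times\tau_2$, where $\tau_1$ and $\tau_2$ are irreducible and trivial on $1+\mathfrak p_D$. Then the quotient map $V\to V_{N,\psi}$ carries $V^{I(1),\psi_0}$ isomorphically onto $V_{N,\psi}$.
\end{theorem}

As in \cite{NS23}, the starting point is that an eigenvector vanishes at the identity. We then write down the map explicitly, which replaces their induction over compact subgroups of $N$ and their comparison of dimensions.

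\begin{proof}
The construction of $\Lambda$ and the proof of Lemma \ref{jacquet}(1) apply to any principal series over any $D$. So $\Lambda$ identifies $V_{N,\psi}$ with $\tau_1\otimes\tau_2$. We have
\[
G=BI(1)\sqcup BwI(1),\qquad BwI(1)=Bw\,n(\mathfrak o_D).
\]
Let $f\in V^{I(1),\psi_0}$. Then $f(1)=f(n(x))=\psi(x)f(1)$ for all $x\in\mathfrak o_D$, so $f$ vanishes on $BI(1)$. Hence $\varphi_f=\psi\,\mathbf 1_{\mathfrak o_D}\,f(w)$. In particular $f$ is determined by $f(w)$, and
\[
\Lambda(f)=\operatorname{vol}(\mathfrak o_D)\,f(w).
\]
Every vector of $\tau_1\otimes\tau_2$ occurs as $f(w)$. Indeed, $B\cap wI(1)w$ acts trivially on the inducing representation, and $\psi_0$ is trivial on the lower triangular group $wBw\cap I(1)$. So $\Lambda$ is bijective on $V^{I(1),\psi_0}$.
\end{proof}

\begin{thebibliography}{MW87}

\bibitem[BZ76]{BZ76}
I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a local non-Archimedean field}, Uspehi Mat. Nauk \textbf{31} (1976), no.~3, 5--70.

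\bibitem[Cai23]{Cai23}
Y.~Cai, \emph{Quaternionic Speh representations}, Doc. Math. \textbf{28} (2023), no.~4, 903--937.

\bibitem[God70]{God70}
R.~Godement, \emph{Notes on Jacquet--Langlands' theory}, Institute for Advanced Study, Princeton, 1970.

\bibitem[GT10]{GT10}
W.~T. Gan and S.~Takeda, \emph{On Shalika periods and a theorem of Jacquet--Martin}, Amer. J. Math. \textbf{132} (2010), no.~2, 475--528.

\bibitem[HV23]{HV23}
G.~Henniart and M.-F. Vign\'eras, \emph{Representations of $GL_n(D)$ near the identity}, arXiv:2305.06581.

\bibitem[KP84]{KP84}
D.~A. Kazhdan and S.~J. Patterson, \emph{Metaplectic forms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{59} (1984), 35--142.

\bibitem[MW87]{MW87}
C.~M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987), no.~3, 427--452.

\bibitem[Nak04]{Nak04}
Y.~Nakamura, \emph{A Kirillov model of a principal series representation of $GL_2(D)$}, Osaka J. Math. \textbf{41} (2004), no.~4, 819--830.

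\bibitem[NS23]{NS23}
S.~Nadimpalli and M.~Sheth, \emph{Twisted Jacquet modules: a conjecture of D.~Prasad}, arXiv:2310.00735.

\bibitem[PR00]{PR00}
D.~Prasad and A.~Raghuram, \emph{Kirillov theory for $\GL_2(D)$ where $D$ is a division algebra over a non-Archimedean local field}, Duke Math. J. \textbf{104} (2000), no.~1, 19--44.

\bibitem[Pra00]{Pra00}
D.~Prasad, \emph{Comparison of germ expansion on inner forms of $\GL(n)$}, Manuscripta Math. \textbf{102} (2000), no.~2, 263--268.

\bibitem[Pra01]{Pra01}
D.~Prasad, \emph{The space of degenerate Whittaker models for $\GL(4)$ over $p$-adic fields}, Cohomology of arithmetic groups, $L$-functions and automorphic forms (Mumbai, 1998/1999), Tata Inst. Fund. Res. Stud. Math., vol.~15, 2001, pp.~103--115.

\bibitem[Sha81]{Sha81}
F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981), no.~2, 297--355.

\bibitem[Tad90]{Tad90}
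M.~Tadi\'c, \emph{Induced representations of $\GL(n,A)$ for $p$-adic division algebras $A$}, J. Reine Angew. Math. \textbf{405} (1990), 48--77.

\bibitem[Wei82]{Wei82}
A.~Weil, \emph{Adeles and algebraic groups}, Progress in Mathematics, vol.~23, Birkh\"auser, Boston, 1982.

\bibitem[Zel80]{Zel80}
A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. II. On irreducible representations of $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), no.~2, 165--210.

\end{thebibliography}

\end{document}
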